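\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{bachmann}{Bachmann's Theorem}
\newtheorem*{PP}{PP}
\newtheorem*{PPplus}{PP+}
\newtheorem*{conjecture}{Conjecture}
\newenvironment{verification}
 {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\diamondsuit$}}{\end{proof}}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Strongly real elements in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
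\maketitle

\section*{Introduction}

The Cherlin--Zilber conjecture predicts that every infinite simple group of
finite Morley rank is algebraic over an algebraically closed field. It is known
for groups with an infinite elementary abelian 2-subgroup \cite{ABC}, and is open
in general; see \cite{Te} for a recent account. One basic difficulty is that
computations with ranks seldom distinguish a complex algebraic group from its
compact real form. The two have the same generic elements. They differ in that
the compact form is covered by its tori, and the complex group is not. So one
wants a way to produce elements which are not semisimple.

Borovik and Burdges \cite{BB} met this difficulty in showing that a
non-algebraic simple definably linear group has no involutions. They closed their
paper with the conjecture that, in a simple group of finite Morley rank with
involutions, the connected centralizers of the Sylow$^\circ$ 2-subgroups never
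cover the \emph{strongly real} elements, i.e.\ the products of two involutions.

In this paper we prove their conjecture, in a sharper form which applies to all
connected groups \emph{without unipotent 2-torsion}, i.e.\ with no infinite
elementary abelian 2-subgroup. We call an element $x$ \emph{2-regular} if its
definable hull $d(x)$ contains no involution.

\begin{maintheorem}
Let $G$ be a connected group of finite Morley rank without unipotent 2-torsion,
which has a noncentral involution. Then $G$ has a 2-regular strongly real element
which centralizes no maximal 2-torus.
\end{maintheorem}

No inductive assumption is made on the proper sections of $G$. In particular they
may be simple groups of degenerate type, with arbitrary automorphisms. The group
$\SL_2(\mathbb C)$ shows that a noncentral involution is needed.

\begin{corA}[The conjecture of \cite{BB}]
Every infinite simple group of finite Morley rank with an involution has a
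strongly real element which lies in no $C^\circ(S)$, for $S$ a Sylow$^\circ$
2-subgroup.
\end{corA}

We also obtain an analogue of Jordan's theorem that a finite group is not the
union of the conjugates of a proper subgroup.

\begin{corB}
Let $G$ be a connected group of finite Morley rank without unipotent 2-torsion.
Suppose that $G$ is the union of the centralizers of its maximal 2-tori, or of the
conjugates of a definable connected nilpotent subgroup. Then its Sylow 2-subgroup
is central.
\end{corB}

These results say nothing about groups without involutions. So they do not
decide whether a non-algebraic simple definably linear group exists.

Our proof ends with Bachmann's theorem on projective planes of involutions. That
idea goes back to the work of Nesin, Corredor, and Borovik and Poizat on bad
groups; see \cite[Chapter 13]{BN}. Borovik and Burdges used it for groups whose
Borel subgroups are nilpotent and hereditarily conjugate. The closest later
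result is that of Deloro and Wiscons \cite{DW}: a proper connected subgroup whose
conjugates are pairwise disjoint and generically cover the group cannot cover the
strongly real elements.

These arguments all start from the disjointness of certain subgroups, which is
what makes two points lie on only one line. Here disjointness has to be proved,
and it is no formal consequence of the covering. In the group of rigid motions of
$\mathbb R^3$ every element centralizes a circle group, yet parallel axes give
centralizers which meet. The main feature of our proof is an analysis of such
failures. A smallest failure acts on a plane in which any two points are fixed by
a reflection. A count of pairs of reflections shows that this plane is Euclidean,
and the field acting on its translations then has an automorphism of order two.

In the first section, we collect the facts we need about 2-torsion.
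In the second section, we show that a minimal counterexample has the Sylow
2-subgroup of $\PGL_2$, and that its 2-tori are central in the connected
centralizers of their involutions.
In the third section, we eliminate the planes with reflections.
In the fourth section, we prove the theorem and its corollaries.

\section{No unipotent 2-torsion}

All groups in this section have finite Morley rank and no unipotent 2-torsion.
A \emph{2-torus} is a divisible abelian 2-group, and a \emph{four-group} is an
elementary abelian group of order four. Our general reference is \cite{BN}.

\begin{fact}[{\cite[Theorems 6.16 \& 10.11]{BN}, \cite{PW}}]\label{sylow}
The Sylow 2-subgroups of $G$ are conjugate. Each is a finite extension of a
maximal 2-torus $T$, which has finite Pr\"ufer rank, and $N(T)/C(T)$ is finite.
The maximal 2-tori are conjugate under $G^\circ$. If $K$ is a definable normal
subgroup, then the Sylow 2-subgroups of $G/K$ are the images of those of $G$.
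\end{fact}

In particular, 2-elements of $G/K$ lift to 2-elements of $G$.

\begin{fact}[{\cite[Theorem 3 \& Corollary 3.1]{BC}}]\label{toral}
Let $G$ be connected. Then every 2-element lies in a 2-torus, and a 2-element
which centralizes a maximal 2-torus $T$ lies in $T$.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{AB}}]\label{connected}
The centralizer of a 2-torus in a connected group is connected.
\end{fact}

The next two facts are standard; see \cite[Chapters 4--6, 8 \& 9]{BN}.

\begin{fact}\label{basic}\
\begin{enumerate}[(a)]
\item The hull $d(x)$ is the direct product of a divisible group and a finite
cyclic group.
\item A definable abelian group without involutions is uniquely 2-divisible.
\item A definable involutive automorphism of $G$ inverts $G$ if it fixes only the
identity, or if $G$ is connected and it fixes only finitely many elements.
\end{enumerate}
\end{fact}

\begin{fact}[Zilber]\label{field}
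Let a connected abelian group $D$ act definably and nontrivially on an infinite
abelian group $A$ with no proper infinite definable $D$-invariant subgroup. Then
$D$ generates a definable infinite field $F$ of endomorphisms of $A$, over which
$A$ has dimension one. Such a field has no definable automorphism of order two.
\end{fact}

We record three easy consequences.

\begin{lemma}\label{frattini}
A finite 2-subgroup $P$ which normalizes a definable subgroup $H$ also
normalizes a maximal 2-torus of $H$.
\end{lemma}

\begin{proof}
Take the maximal 2-torus of a Sylow 2-subgroup of $HP$ containing $P$.
\end{proof}

\begin{lemma}\label{dihedral}
Let $i\neq j$ be involutions, and $x=ij$.
\begin{enumerate}[(a)]
\item An involution of $d(x)$ commutes with $i$ and $j$, and is distinct from both.
\item If $d(x)$ has no element of order four, then $x^2$ is 2-regular.
\item If $x$ is 2-regular, then $d(x^2)=d(x)$.
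\end{enumerate}
\end{lemma}

\begin{proof}
Both $i$ and $j$ invert $d(x)$. If either lies in $d(x)$, then $d(x)=\{1,x\}$,
which is absurd. This gives (a). Fact \ref{basic}(a) gives (b). For (c), note that
$d(x)/d(x^2)$ has order at most two, while $d(x)$ is 2-divisible.
\end{proof}

\begin{lemma}\label{central}
Let $G$ be connected. If $t^2\in Z(G)$ and $[t,G]\leq Z(G)$, then $t\in Z(G)$.
\end{lemma}

\begin{proof}
The map $g\mapsto[t,g]$ is a definable homomorphism into $Z(G)$, and
$[t,g]^2=[t^2,g]=1$. So its image is finite and connected.
\end{proof}

\section{Compact-like groups}

We now study groups in which the conclusion of the theorem fails.

\begin{hypothesis}\label{compact}
The group $G$ is connected, of finite Morley rank, and without unipotent
2-torsion. Each of its 2-regular strongly real elements centralizes a maximal
2-torus.
\end{hypothesis}

This hypothesis is not obviously inherited by subgroups, but it survives the two
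operations we need.

\begin{lemma}\label{inherit}
If $G$ satisfies Hypothesis \ref{compact}, then so do $G/Z^\circ(G)$ and $C(T_0)$,
for any 2-torus $T_0$.
\end{lemma}

\begin{proof}
The group $C(T_0)$ is connected by Fact \ref{connected}. Let $x$ be 2-regular and
strongly real in $C(T_0)$. Then $C^\circ(x)$ contains both $T_0$ and a maximal
2-torus of $G$. So any maximal 2-torus of $C^\circ(x)$ containing $T_0$ is maximal
in $G$, and it lies in $C(T_0)$.

Now let $Z=Z^\circ(G)$ and $\bar G=G/Z$. By Facts \ref{sylow} and \ref{toral}, an
involution of $\bar G$ lies in the image of a maximal 2-torus $T$. The group
$T\cap Z$ consists of the 2-elements of $Z$. So it is divisible, and is a direct
factor of $T$. Hence involutions of $\bar G$ lift to involutions of $G$.

Let $i,j$ be involutions of $G$ such that $x=ij$ has nontrivial 2-regular image.
The 2-elements of $d(x)$ lie in $Z$ and are inverted by $i$, so none has order
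four. By Lemma \ref{dihedral}(b), the strongly real element $x^2=i\cdot jij$ is
2-regular. So it centralizes a maximal 2-torus $T$. By Lemma \ref{dihedral}(c),
$\bar x$ centralizes $\bar T$.
\end{proof}

From here until the theorem is proved, we assume the following.

\begin{hypothesis}\label{minimal}
The group $G$ satisfies Hypothesis \ref{compact} and has a noncentral involution.
It has minimal rank among such groups.
\end{hypothesis}

\begin{lemma}\label{plusminus}
The center of $G$ is finite. An involution which normalizes a maximal 2-torus
either lies in it or inverts it, and some involution inverts a maximal 2-torus.
\end{lemma}

\begin{proof}
By Lemma \ref{central}, a noncentral involution stays noncentral in
$G/Z^\circ(G)$. So $Z(G)$ is finite, by Lemma \ref{inherit} and minimality.

Let an involution $v$ normalize a maximal 2-torus $T$. If $v$ does not invert $T$,
then it centralizes the nontrivial 2-torus $T_0=\{tt^v \mid t\in T\}$. As $C(T_0)$
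is a proper subgroup satisfying Hypothesis \ref{compact}, its involutions are
central in it. So $v$ centralizes $T$, and $v\in T$ by Fact \ref{toral}.

Suppose that no involution inverts a maximal 2-torus. Then the involutions in a
Sylow 2-subgroup commute, so $G$ has no dihedral subgroup of order eight. If all
involutions of $G$ commuted, they would generate a finite normal subgroup, which
would be central. So choose involutions $i,j$ which do not commute. The group
$d(ij)$ has no element of order four. Hence $x=(ij)^2$ is nontrivial, 2-regular,
and strongly real. By Lemma \ref{frattini}, $i$ normalizes a maximal 2-torus $T$
of $G$ inside $C(x)$. But then $i\in T$, so $i$ both inverts and centralizes $x$,
a contradiction.
\end{proof}

\begin{proposition}\label{rankone}
A Sylow 2-subgroup of $G$ has the form $T\rtimes\gen{w}$, where $T$ has Pr\"ufer
rank one and $w$ is an involution inverting $T$.
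\end{proposition}

\begin{proof}
Let an involution $w$ invert a maximal 2-torus $T$, and let
$\Omega=\{t\in T\mid t^2=1\}$. Suppose that $|\Omega|\geq 4$. By Fact \ref{toral},
$C^\circ(w)$ contains a maximal 2-torus of $G$. As $\Omega$ commutes with $w$, it
normalizes such a torus $T'\leq C^\circ(w)$, and $w\in T'$. By Lemma
\ref{plusminus}, $\Omega\cap T'$ has index at most two in $\Omega$. So it contains
an involution $k$.

Choose $t\in T$ with $t^2=k$. The involution $v=tw$ normalizes the four-group
$V=\gen{w,k}$, and $w^v=wk$. As $V\leq T'$, Lemma \ref{frattini} gives a maximal
2-torus $T''$ of $G$ which lies in $C(V)$ and is normalized by $v$. Then
$V\leq T''$. So $v$ moves an involution of $T''$, and can neither centralize nor
invert $T''$. This contradicts Lemma \ref{plusminus}.

Thus $T$ has Pr\"ufer rank one, and inversion is its only nontrivial automorphism
of finite order. The result follows from Fact \ref{toral}.
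\end{proof}

It follows that all involutions of $G$ are conjugate, and that an involution which
centralizes a four-group belongs to it.

\begin{proposition}\label{toruscentral}
Let $T$ be a maximal 2-torus, with involution $k$. Then $T$ is central in
$C^\circ(k)$.
\end{proposition}

\begin{proof}
Let $C=C^\circ(k)$, and let $w$ be an involution inverting $T$. Every maximal
2-torus of $C$ contains $k$. So $k$ is the only involution of $C$, by Fact
\ref{toral}, and $T$ is a Sylow 2-subgroup of $C$.

Suppose that the group $Z=T\cap Z(C)$ of central 2-elements is finite. Then $w$
acts on $\bar C=C/Z$, which has $\bar T$ as a Sylow 2-subgroup. In particular
$\bar C$ has no four-group. The involution of $\bar T$ is not central in $\bar C$,
by Lemma \ref{central}.

We first observe that $w$ moves some involution $p$ of $\bar C$. Otherwise its
conjugates $w^t$, for $t\in T$, also fix all these involutions. Hence so does
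$\bar T$, as $ww^t=t^2$. Since there is no four-group, $\bar C$ would then have
just one involution, which would be central.

The element $\bar y=pp^w$ is nontrivial, and is inverted by both $p$ and $w$. It
is 2-regular by Lemma \ref{dihedral}(a). The preimage $D$ of $d(\bar y)$ in $C$ is
abelian. Its subgroup of $|Z|$-th powers is $w$-invariant and maps isomorphically
onto $d(\bar y)$. So $\bar y$ lifts to a 2-regular element $y$ inverted by $w$.
Then $y=w\cdot wy$ is strongly real.

By Hypothesis \ref{compact} and Lemma \ref{frattini}, the four-group $\gen{w,k}$
normalizes a maximal 2-torus $T'$ of $G$ inside $C(y)$. The involution of $T'$
centralizes this four-group, and so belongs to it. As $w$ and $wk$ invert $y$,
this involution is $k$. Hence $T'\leq C$.

So the centralizer of $\bar y$ in $\bar C$ contains a maximal 2-torus of $\bar C$.
By Lemma \ref{frattini}, $p$ normalizes such a torus, and then lies inside it by
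the structure of the Sylow 2-subgroup of $\bar C$. Thus $p$ centralizes $\bar y$,
a contradiction. Therefore $Z$ is infinite, and $Z=T$.
\end{proof}

We say that two involutions are \emph{perpendicular} if they are distinct and
commute. Propositions \ref{rankone} and \ref{toruscentral}, with Facts \ref{sylow}
and \ref{connected}, give the following.

\begin{enumerate}
\item[$(\star_1)$] Each involution $k$ lies in a unique maximal 2-torus $T_k$. The
group $C^\circ(k)=C(T_k)$ has index two in $C(k)$, and $k$ is its only involution.
Each element of $C(k)\setminus C^\circ(k)$ inverts $T_k$.
\end{enumerate}

By Fact \ref{toral}, a definable connected subgroup containing $k$ contains $T_k$.
We also have:

\begin{enumerate}
\item[$(\star_2)$] Any two distinct involutions $i,j$ have a common perpendicular.
For each common perpendicular $k$, we have $ij\in C^\circ(k)$.
\end{enumerate}

Indeed, if $ij$ is not 2-regular, then Lemma \ref{dihedral}(a) provides a common
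perpendicular. If it is 2-regular, then $i$ normalizes a maximal 2-torus $T_k$
centralizing $ij$, and so does $j$. Neither $i$ nor $j$ centralizes $ij$, so both
are perpendicular to $k$. The second statement holds because $i$ and $j$ both
invert $T_k$.

For distinct involutions $i,j$, we set
\[ G_{ij}=\gen{d(T_i),d(T_j)}. \]
This group is definable and connected by Zilber's indecomposability theorem. It is
normalized by every common perpendicular of $i$ and $j$.

\section{Planes with reflections}

This section is devoted to the following.

\begin{proposition}\label{fourgroup}
A definable connected subgroup of $G$ with more than one involution contains a
four-group.
\end{proposition}

The reader may keep in mind the groups of orientation preserving isometries of
the real hyperbolic and Euclidean planes. These are the two models which have to
be excluded.

\begin{proof}
Let $M$ be a counterexample of minimal rank. We call its involutions
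\emph{points}, and denote the set of points by $X$. The Sylow 2-subgroups of $M$
are the tori $T_p$, for $p\in X$. So $X$ is a single conjugacy class of $M$. It is
infinite and of Morley degree one, and distinct points do not commute. By
minimality,
\begin{equation}\tag{$\star_3$}
M=G_{pq}\quad\text{for any two distinct points $p,q$.}
\end{equation}

The group $N=N_G(M)$ acts on $X$ by conjugation, and $N=M\,C_N(p)$ for each point
$p$. Let $N^+=M\,C_N(T_p)$, which does not depend upon $p$. No element of $M$
inverts $T_p$, because 2-elements lift from $N_M(T_p)/C_M(T_p)$. So an element of
$N$ fixing $p$ centralizes $T_p$ if it lies in $N^+$, and inverts $T_p$ otherwise.
By $(\star_2)$ and $(\star_3)$, any two points are fixed by an involution of
$N\setminus N^+$. In particular $N^+$ has index two in $N$.

By $(\star_3)$, an element of $N^+$ which fixes two points lies in $K=C_G(M)$. By
$(\star_1)$, $K$ contains no involution. We set
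\[ H=N/K\qquad\text{and}\qquad H^+=N^+/K. \]
Involutions of $H$ lift to involutions of $N$. Distinct points have distinct
images in $H$, as $pq\in K$ would make $p$ and $q$ commute. We identify each point
$p$, and its torus $T_p$, with their images. We call the involutions of
$H\setminus H^+$ \emph{reflections}, and denote the set of reflections by $R$.

\begin{claim}\label{geometry}\
\begin{enumerate}[(a)]
\item The involutions of $H^+$ are the points. A point fixes only itself.
\item A nontrivial element of $H^+$ fixes at most one point.
\item Two distinct points are fixed by exactly one reflection.
\item A reflection fixing $p$ inverts $T_p$. A definable connected subgroup of $H$
containing $p$ contains $T_p$.
\item The set $R$ is a single conjugacy class under $H^\circ$.
\end{enumerate}
\end{claim}

\begin{verification}
An involution of $N^+$ normalizes some $T_p$, by Lemma \ref{frattini}. So it
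centralizes $T_p$, and equals $p$. This gives (a). We have already seen (b), and
the existence in (c). The uniqueness in (c) follows from (b). As $T_p$ is normal
in $C_H(p)$, it is the only maximal 2-torus of $H$ containing $p$. So (d) follows
from Fact \ref{toral}.

A Sylow 2-subgroup of $H$ is as in Proposition \ref{rankone}, and all elements of
its nontrivial coset are conjugate. So $R$ is one conjugacy class of $H$. Hence
the map in (c), from pairs of distinct points to $R$, is onto and has fibers of
constant rank. Thus $R$ has degree one. As the $H^\circ$-classes in $R$ are finite
in number and of equal rank, there is only one.
\end{verification}

Let $m=\rk X$ and $n=\rk R$. Let $e$ be the rank of the set of points fixed by a
reflection, and $f$ the rank of the set of reflections fixing a point. We have
$f>0$, because if $r$ fixes $p$ then $rT_p$ consists of reflections fixing $p$.
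Counting first the incident pairs, and then the pairs of distinct points, we find
that $m+f=n+e$ and $2m=n+2e$. So
\begin{equation}\tag{$\star_4$}
n=2f.
\end{equation}

Our next claim uses the covariant map of Borovik, Burdges, and Cherlin \cite{BBC}.

\begin{claim}\label{meet}
The pairs of reflections with no common fixed point form a non-generic subset of
$R\times R$. Moreover $m=n$.
\end{claim}

\begin{verification}
Fix a reflection $r$, and let $C=C_{H^\circ}(r)$. Suppose that the set
\[ \Gamma=\{g\in H^\circ\mid r\text{ and }r^g\text{ have no common fixed point}\} \]
is generic in $H^\circ$. For $g\in\Gamma$, let $x=rr^g\in H^\circ$, and consider
the elements of $Z(C_{H^\circ}(x))$ which are inverted by $r$. They form a
uniformly definable abelian group containing $x$. An involution in this group
would be a point fixed by both $r$ and $r^g$. So $x$ has a unique square root $s$
there, by Fact \ref{basic}(b). Then $r^s=rs^2=r^g$.

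So $\zeta(g)=gs^{-1}$ is a definable map from $\Gamma$ to $C$. For $c\in C$, we
have $c\Gamma=\Gamma$ and $\zeta(cg)=c\,\zeta(g)$. Hence the preimages of the
cosets of $C^\circ$ are translates of one another. As $\Gamma$ has degree one, $C$
is connected. But $C$ contains a point $p$ fixed by $r$. So it contains $T_p$,
which $r$ inverts. This contradiction proves the first statement, by Claim
\ref{geometry}(e).

Two distinct reflections have at most one common fixed point. So the pairs of
distinct reflections having one form a set of rank $m+2f$. Thus $m+2f=2n$, and
$m=n$ by $(\star_4)$.
\end{verification}

The following argument is familiar from sharply 2-transitive groups; compare
\cite[\S11.4]{BN} and \cite{CT}.

\begin{claim}\label{translation}
Let $p,q$ be distinct points. Then $pq$ fixes no point. The group $C_{H^+}(pq)$ is
abelian, contains no involution, and is inverted by $p$.
\end{claim}

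\begin{verification}
If $pq$ fixes a point, then it fixes only one. As $p$ and $q$ invert $pq$, both
fix this point, and $p=q$. So $pq$ fixes no point.

Similarly, if a nontrivial element of $C_{H^+}(pq)$ fixed a point, then $pq$ would
fix that point. So this group contains no involution, and no nontrivial element
commuting with $p$. We conclude by Fact \ref{basic}(c).
\end{verification}

We can now exclude the hyperbolic plane.

\begin{claim}\label{parallel}
There are distinct points $p,q$ such that infinitely many reflections centralize
$pq$.
\end{claim}

\begin{verification}
Given distinct points $p,q$, let $s$ be the reflection fixing both. Then $sp$ and
$sq$ are reflections, and their product is $pq$. By Claim \ref{translation}, they
have no common fixed point. The map $(p,q)\mapsto(sp,sq)$ is defined on a set of
rank $2m=2n$, but its image has smaller rank by Claim \ref{meet}. So it has an
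infinite fiber.

Within this fiber, the product $pq$ is constant, and $s$ determines $(p,q)$. Each
of these infinitely many reflections $s$ centralizes $pq$.
\end{verification}

Fix such points $p,q$, let $s$ be the reflection fixing them, and set
$A=C_{H^+}(pq)$. If $s'$ is another reflection centralizing $pq$, then $ss'$ lies
in $A$ and is inverted by $s$. So $A$ is infinite. As $p$ inverts $A$, both
$C_A(s)$ and $C_A(sp)$ are nontrivial.

Let $R_A$ be the set of reflections which fix $p$ and normalize $A$. If
$r\in R_A$, then also $rp\in R_A$, and unique 2-divisibility gives
\[ A=C_A(r)\times C_A(rp). \]

\begin{claim}\label{spread}
Each nontrivial element of $A$ is centralized by exactly one $r\in R_A$. For every
$r\in R_A$, we have $\rk C_A(r)=\frac12\rk A$.
\end{claim}

\begin{verification}
Let $1\neq b\in A$. Then $pb$ is a point distinct from $p$, and $b=p\cdot pb$. By
Claim \ref{translation}, $C_{H^+}(b)$ is abelian. It contains $A$, and so equals
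$A$. A reflection fixing $p$ centralizes $b$ if and only if it fixes $pb$. There
is exactly one such reflection, and it normalizes $C_{H^+}(b)=A$.

Write $c(r)=\rk C_A(r)$ and $a=\rk A$. For distinct $r,r'\in R_A$ we now have
$c(r)+c(r')\leq a$, with equality when $r'=rp$. The two proper subgroups $C_A(s)$
and $C_A(sp)$ do not cover $A$, so $R_A$ has more than two elements. Given
$r\in R_A$, choose $r'\in R_A\setminus\{r,rp\}$. One of $c(r')$ and $c(r'p)$ is at
least $a/2$. So $c(r)$ and $c(rp)$ are both at most $a/2$, and hence equal to it.
\end{verification}

\begin{claim}\label{rotation}
The torus $T_p$ normalizes $A$.
\end{claim}

\begin{verification}
Claim \ref{spread} gives a definable map from $A^\circ\setminus\{1\}$ onto $R_A$,
whose fibers have constant rank. So $R_A$ has degree one.

Let $D=C_H(p)\cap N_H(A)$. A Sylow 2-subgroup of $D$ is either finite or as in
Proposition \ref{rankone}. So $D$ has only finitely many classes of involutions,
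and $D^\circ$ has finitely many orbits on $R_A$. Exactly one of them is generic.
The bijection $r\mapsto rp$ of $R_A$ commutes with the action of $D$, and so
preserves this orbit. Hence $rp=r^d$ for some $r\in R_A$ and $d\in D^\circ$. Thus
$p=[r,d]\in D^\circ$, and $T_p\leq D^\circ$ by Claim \ref{geometry}(d).
\end{verification}

It remains to exclude the Euclidean plane. Let $A_1\leq A$ be a minimal infinite
definable subgroup normalized by $d(T_p)$. As $p$ inverts $A_1$, which has no
involutions, $T_p$ acts faithfully on $A_1$. By Fact \ref{field}, $d(T_p)$
generates a definable field $F$ of endomorphisms, over which $A_1$ has dimension
one.

Choose $1\neq b\in A_1$, and $r\in R_A$ centralizing $b$. Since $r$ inverts
$d(T_p)$, the group $A_1\cap A_1^r$ is $d(T_p)$-invariant. It is therefore an
$F$-subspace, and it contains $b$. So $r$ normalizes $A_1$. Conjugation by $r$
then induces a definable automorphism of $F$ which inverts $T_p$, and hence has
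order two. This contradicts Fact \ref{field}.
\end{proof}

\section{The plane of involutions}

We can now establish the disjointness which was assumed in earlier work.

\begin{proposition}\label{disjoint}
If $i,j$ are distinct involutions, then $C^\circ(i)\cap C^\circ(j)=1$. If they
are perpendicular, then $i$ inverts $C^\circ(j)$.
\end{proposition}

\begin{proof}
By Proposition \ref{fourgroup}, each group $G_{ab}$ contains a four-group, as well
as $T_a$. So it contains a Sylow 2-subgroup of $G$. A common perpendicular $k$ of
$a$ and $b$ normalizes $G_{ab}$. By the conjugacy of Sylow 2-subgroups in
$G_{ab}\gen{k}$, it lies in $G_{ab}$.

Now let $a,b$ be distinct involutions of $G_{ij}$, with a common perpendicular
$k$. Then $T_k\leq G_{ab}\leq G_{ij}$, and $T_k$ centralizes $ab$ by $(\star_2)$.
So $G_{ij}$ satisfies Hypothesis \ref{compact}. As it has a noncentral involution,
minimality gives $G_{ij}=G$. Hence, by $(\star_1)$,
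\[ C^\circ(i)\cap C^\circ(j)=Z(G), \]
and this group is finite by Lemma \ref{plusminus}.

Suppose that $i$ and $j$ are perpendicular. If $g\in C^\circ(j)$ commutes with
$i$, then either $g$ or $gj$ lies in $C^\circ(i)$. So $i$ fixes only finitely many
elements of $C^\circ(j)$, and inverts this group by Fact \ref{basic}(c). In
particular $i$ inverts $Z(G)$. As no involution is central, $Z(G)=1$.
\end{proof}

The remainder of the argument follows \cite{BB}, and rests on the following.

\begin{bachmann}[{\cite[Theorems 8.15 \& 8.18]{BN}}]
Suppose that the involutions of a group are the points of a projective plane, in
which three points are collinear exactly when their product is an involution. Then
they generate a group $\SO_3(F,Q)$, with $F$ an interpretable field and $Q$ an
anisotropic form. So the group does not have finite Morley rank.
\end{bachmann}

\begin{proof}[Proof of the Theorem]
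A counterexample of minimal rank satisfies Hypothesis \ref{minimal}. We take its
involutions as points. For each involution $k$, we take as a line the set $L_k$ of
involutions perpendicular to $k$. By $(\star_1)$ and Proposition \ref{disjoint},
\[ L_k=C(k)\setminus C^\circ(k). \]

\begin{PP}
These points and lines form a projective plane.
\end{PP}

Two distinct involutions $i,j$ have a common perpendicular $k$, by $(\star_2)$. It
is unique by Proposition \ref{disjoint}, because $1\neq ij\in C^\circ(k)$. This
says both that two points lie on exactly one line, and that two lines meet in
exactly one point. The three involutions of a four-group are not collinear, and
all lines are infinite. So the plane is nondegenerate.

\begin{PPplus}
Three involutions $a,b,c$ are collinear if and only if $abc$ is an involution.
\end{PPplus}

A product of three elements of $L_k$ lies in $L_k$, since this set is the
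nontrivial coset of $C^\circ(k)$ in $C(k)$. Conversely, suppose that $abc$ is an
involution. We may assume that $b\neq c$. Let $L_k$ be the line through $b$ and
$c$. Then $a$ inverts the nontrivial element $bc$ of $C^\circ(k)$, so
$bc\in C^\circ(k)\cap C^\circ(k^a)$. By Proposition \ref{disjoint}, $a$ commutes
with $k$. If $a=k$, then $abc$ is an involution of $C^\circ(k)$, so $abc=k$ and
$b=c$. Thus $a\in L_k$.

These two properties contradict Bachmann's Theorem.
\end{proof}

\begin{proof}[Proof of Corollary A]
If the group has no unipotent 2-torsion, then its Sylow$^\circ$ 2-subgroups are
its maximal 2-tori, and the theorem applies. Otherwise it is an algebraic group
over an algebraically closed field $F$ of characteristic two, by \cite{ABC}. Then
$S$ is a maximal unipotent subgroup, and $C^\circ(S)\leq S$. But the group
contains a copy of $\SL_2(F)$, and hence a strongly real element of order three.
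\end{proof}

\begin{proof}[Proof of Corollary B]
Suppose first that $G$ is covered by the centralizers of its maximal 2-tori. Let
$T$ be one of them, and $Z=T\cap Z(G)$. If $Z\neq T$, choose $t\in T\setminus Z$
with $t^2\in Z$. The quotient $G/d(Z)$ is covered in the same way. By the theorem,
the image of $t$ is central there. By Lemma \ref{central}, $t$ is central in $G$,
a contradiction. So $T$ is central, and it contains all 2-elements by Fact
\ref{toral}.

Now suppose that $G$ is covered by the conjugates of a definable connected
nilpotent subgroup $Q$. We may assume that $G$ is sufficiently saturated. The
definable hull of a generic element contains a maximal 2-torus of $G$, by
\cite[Theorem 1]{BC}. So $Q$ contains a maximal 2-torus, which is central in $Q$
by nilpotence \cite[Corollary 6.12]{BN}. Thus the first case applies.
\end{proof}

In an algebraic group, the element supplied by the theorem can be found inside a
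root subgroup. Our argument does not recover such a subgroup, and we propose this
as the next step.

\begin{conjecture}
Let $G$ be a connected group of finite Morley rank without unipotent 2-torsion,
which has a noncentral involution. Then some 2-torus of $G$ normalizes, but does
not centralize, a definable connected abelian subgroup.
\end{conjecture}

\small
\begin{thebibliography}{99}

\bibitem{ABC} T.~Alt{\i}nel, A.~Borovik, and G.~Cherlin,
\emph{Simple groups of finite Morley rank},
Mathematical Surveys and Monographs 145, American Mathematical Society, 2008.

\bibitem{AB} T.~Alt{\i}nel and J.~Burdges,
On analogies between algebraic groups and groups of finite Morley rank,
\emph{J. London Math. Soc.} 78 (2008), 213--232.

\bibitem{BB} A.~Borovik and J.~Burdges,
Definably linear groups of finite Morley rank, arXiv:0801.3958, 2008.

\bibitem{BBC} A.~Borovik, J.~Burdges, and G.~Cherlin,
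Involutions in groups of finite Morley rank of degenerate type,
\emph{Selecta Math.} 13 (2007), 1--22.

\bibitem{BN} A.~Borovik and A.~Nesin,
\emph{Groups of finite Morley rank},
Oxford Logic Guides 26, Oxford University Press, 1994.

\bibitem{BC} J.~Burdges and G.~Cherlin,
Semisimple torsion in groups of finite Morley rank,
\emph{J. Math. Log.} 9 (2009), 183--200.

\bibitem{CT} T.~Clausen and K.~Tent,
Mock hyperbolic reflection spaces and Frobenius groups of finite Morley rank,
\emph{Model Theory} 2 (2023).

\bibitem{DW} A.~Deloro and J.~Wiscons,
The geometry of involutions in ranked groups with a TI-subgroup,
\emph{Bull. London Math. Soc.} 52 (2020), 411--428.

\bibitem{PW} B.~Poizat and F.~Wagner,
Liftez les Sylows! Une suite \`a ``Sous-groupes p\'eriodiques d'un groupe stable'',
\emph{J. Symbolic Logic} 65 (2000), 703--704.

\bibitem{Te} K.~Tent,
From the Cherlin--Zilber Conjecture via sharply 2-transitive groups to the
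Burnside problem, arXiv:2606.18207, 2026.

\end{thebibliography}

\end{document}
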